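\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb,tikz,cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\kmax}{\kappa_{\max}}

\title{Small Grid Drawings Of Arrangement Graphs,\\ Without Testing Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that the graph of a simple pseudoline arrangement with $n$ crossings can be given a planar straight-line grid drawing of area $O(n^{7/6})$ in linear time. We give a simpler proof, with the same height, width and time bounds. Our algorithm consists of one breadth-first search and two greedy rules. It needs no planar embedding algorithm and no theorem on connectivity or uniqueness of embeddings.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

A player of the \emph{Planarity} puzzle is shown the graph formed by the crossings of $\ell$ lines, with its vertices scrambled, and has to untangle it. The lines themselves are hidden. Eppstein~\cite{Epp} showed that a compact solution always exists, even for pseudolines, and that it can be computed from the graph in linear time. For a graph with $n=\binom{\ell}{2}$ vertices his drawing has $\ell-1$ rows and at most $\kmax(\ell)$ columns, where $\kmax(\ell)$ is the largest possible size of a level in an arrangement of $\ell$ pseudolines. The known estimate $\kmax(\ell)=O(\ell^{4/3})$~\cite{Dey,TamTok,ShaSmo} then bounds the area by $O(n^{7/6})$.

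Eppstein's layout, which gives each level its own row, is easy to describe. The weight of his proof lies in getting from the abstract graph to the levels. He adds a vertex at infinity and applies a theorem of Bose, Everett and Wismath~\cite{BosEveWis} to see that the result is 3-connected. By Whitney's theorem it has only one planar embedding, which a linear-time planarity algorithm finds. The pseudolines are traced through this embedding, and a topological sweeping algorithm~\cite{EdeGui,SnoHer} turns them into a wiring diagram, from which the levels are read.

In this paper we keep the idea of using levels as rows, but show that it is enough to recover \emph{one} pseudoline. We find it by a breadth-first search followed by repeated deletion of vertices of degree at most two. Its $\ell-1$ vertices start the $\ell-1$ rows, and the rest of the drawing follows from a rule that a player can apply by hand:
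\begin{quote}
When two neighbors of a vertex have been placed, put it one row away from the newer neighbor, in the direction of the older one.
\end{quote}
A single invariant shows that this rule produces the levels and that it creates no crossings. A sweeping curve appears in the analysis, but the algorithm never stores it. We prove everything that the construction needs. The one result we quote is the estimate for $\kmax$, which serves, as it does in~\cite{Epp}, only to express the width in terms of~$n$.

\section{Preliminaries}

A \emph{pseudoline} is a curve that some homeomorphism of the plane takes to a straight line. Its complement has two components, its \emph{sides}. In a \emph{simple arrangement}, every two pseudolines meet exactly once and cross there, and no three share a point. As usual we may take the curves to be polygonal, and we call them \emph{lines} for short. The \emph{arrangement graph} $G$ has the crossings as vertices, two being adjacent when they are consecutive on a line. Throughout, $G$ comes from a fixed simple arrangement of $\ell\ge 3$ lines (for $\ell=2$ it is a single vertex). The algorithm is given only the adjacency lists of~$G$.

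We begin with two known facts, with their proofs. The first is a count of the kind used in~\cite{Epp} to analyze a greedy strategy for the puzzle; see Das, Rao and Sahoo~\cite{DasRaoSah} for more on shortest paths in these graphs.

\begin{lemma}
\label{lem:path}
A shortest path between two vertices of a line $b$ stays on~$b$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be $j$ edges apart along $b$. Then $j$ lines cross $b$ between them or at $v$, and every path from $u$ to $v$ must step onto each of these lines. A path that leaves $b$ must also step back onto $b$. Each edge steps onto only one line, so such a path has more than $j$ edges.
\end{proof}

The second fact is the classical sweeping lemma~\cite{EdeGui,SnoHer,FelWei}. Fix a line $b$ and a side $H$ of $b$, and call the other $\ell-1$ lines \emph{wires}. A \emph{front} is a pseudoline in $H$ that avoids the vertices and meets each wire in a single crossing. Its side containing $b$ is \emph{behind} it, and its other side is \emph{ahead}.

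A vertex $v$ ahead of the front is the apex of a triangle, with its \emph{base} on the front and two \emph{legs} on the wires through $v$. Call a leg \emph{free} if it has no vertex in its interior. Every wire has a vertex behind the front, namely its crossing with~$b$. Hence $v$ has one neighbor behind the front for each free leg, and no others. We call $v$ \emph{ready} if it has two such neighbors.

\begin{lemma}
\label{lem:sweep}
If any vertex is ahead of the front, then some vertex is ready. No wire enters the triangle of a ready vertex; in particular, its two wires are consecutive along the front.
\end{lemma}

\begin{proof}
A wire that enters a triangle must also leave it, and so crosses two of its three sides. This proves the second claim.

For the first, some vertex ahead has a free leg: on any wire with a vertex ahead, take the one nearest the front. Among the vertices with a free leg, choose one whose base is minimal under inclusion. Suppose its other leg is not free, and let $w$ be the vertex on that leg nearest the front. The wire that crosses this leg at $w$ cannot cross the free leg, so it crosses the base. Then $w$ has a free leg and a smaller base, a contradiction.
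\end{proof}

To \emph{sweep} $H$, start with a front running close alongside $b$, so that all vertices of $H$ are ahead. Repeatedly choose any ready vertex and push the front across its empty triangle. This moves one vertex behind the front and exchanges two consecutive wires. By Lemma~\ref{lem:sweep}, the sweep passes every vertex of $H$, whichever choices are made. Each of these vertices has exactly two neighbors that lie on $b$ or were passed before it. In particular, the last one has degree two in $G$. Since $\ell\ge3$, some side of $b$ contains a vertex, so $G$ has a vertex of degree two. This is where the algorithm starts.

\begin{lemma}
\label{lem:line}
In time $O(n)$ we can list the vertices of one line in order, and find the sets of vertices on its two sides.
\end{lemma}

\begin{proof}
Choose a vertex $s$ of degree two, with neighbors $p$ and $q$, and proceed as follows.
\begin{enumerate}
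\item Build a breadth-first search tree rooted at $s$. \emph{Pin} every vertex of degree less than four in $G$ that is not in the subtree of~$p$.
\item While some unpinned vertex has at most two remaining neighbors, delete it.
\end{enumerate}
The vertex $s$ is the first vertex on both of its lines, say $a$ through $p$ and $b$ through~$q$. Let $X$ be the side of $b$ containing the other vertices of $a$, and let $Y$ be the side of $a$ containing the other vertices of $b$. We claim that the deleted vertices are exactly those in~$X$.

Any third line meets $X\cap Y$ in the segment between its crossings with $a$ and $b$, so all vertices in $X\cap Y$ have degree four. By Lemma~\ref{lem:path}, a tree path that starts with $sp$ never returns to $b$. Thus the subtree of $p$ lies in $X$, and likewise the subtree of $q$ lies in $Y$. It follows that a vertex of degree less than four is pinned if and only if it is outside~$X$.

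An unpinned vertex outside $X$ therefore has four neighbors, at most one of them in $X$. So no vertex outside $X$ can be the first such vertex to be deleted. On the other hand, if some vertices of $X$ survived, then the last of them in a sweep of $X$ would be unpinned and have at most two remaining neighbors, and step~2 would not have ended. This proves the claim.

Every line other than $b$ has a vertex in $X$, on $a$. Hence the vertices of $b$ are the survivors that have a deleted neighbor, and the other survivors form the second side. By Lemma~\ref{lem:path}, the search visited the vertices of $b$ in order. Step~2 takes linear time if we keep the current degrees and a queue of deletable vertices.
\end{proof}

\section{Small Grids}

A \emph{wiring diagram} on $m$ wires starts with the wires in positions $1,\dots,m$ and performs a sequence of exchanges of consecutive wires, in which every pair is exchanged exactly once. Its $t$th \emph{level} is the set of exchanges between positions $t$ and $t+1$. We write $\kmax(m)$ for the largest size of a level in any such diagram. An extra wire that waits in position $m+1$ and then descends through all the others adds one exchange to each level, so
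\begin{equation}
\label{eq:grow}
\kmax(m)+1\le\kmax(m+1).
\end{equation}
Tamaki and Tokuyama~\cite{TamTok}, extending Dey's theorem for straight lines~\cite{Dey}, proved that $\kmax(m)=O(m^{4/3})$. Sharir and Smorodinsky~\cite{ShaSmo} gave a shorter proof.

\begin{theorem}[Eppstein~\cite{Epp}]
\label{thm:draw}
Given the $n$-vertex graph $G$ of a simple arrangement of $\ell$ pseudolines, we can compute in time $O(n)$ a planar straight-line drawing of $G$ in a grid of size $(\ell-1)\times\kmax(\ell)=O(n^{1/2})\times O(n^{2/3})$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:line} to find a line $b$, its vertices $b_1,\dots,b_{\ell-1}$, and its two sides. For $i=1,\dots,\ell-1$ in turn, place $b_i$ in row $i$. Then treat the two sides one after the other, extending the rows to the right for the first and to the left for the second:
\begin{quote}
While an unplaced vertex $v$ on this side has two placed neighbors, let $u$ be the older (placed earlier) and $w$ the newer. Append $v$ to the row that is one step from the row of $w$ toward the row of~$u$.
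\end{quote}
Finally, draw the $j$th vertex from the left in row $i$ at the point $(j,i)$. With a count of placed neighbors at each vertex and a queue of eligible vertices, this takes linear time.

\smallskip\noindent\emph{The invariant.}
Consider one side $H$, and disregard the vertices on the other. We follow the algorithm with a sweep of $H$ that passes each vertex as it is placed. The eligible vertices are exactly the ready ones, so this is possible and continues until $H$ is exhausted. Number the positions along the front so that initially the $i$th wire passes through $b_i$. At any time, let $f_i$ be the last vertex behind the front on the wire then in position $i$. We maintain that
\begin{equation}
\label{eq:inv}
f_i\text{ is the newest of all the vertices in rows $i-1$ and $i$.}
\end{equation}
This holds at the start, when $f_i=b_i$ (row $0$ is always empty).

By Lemma~\ref{lem:sweep}, the next vertex $v$ exchanges the wires in some positions $t$ and $t+1$, and $\{u,w\}=\{f_t,f_{t+1}\}$. By~\eqref{eq:inv}, nothing in row $t$ is newer than $u$, so $w$ is not in row $t$. Thus either $w=f_t$ is in row $t-1$ and $u$ is in a higher row, or $w=f_{t+1}$ is in row $t+1$ and $u$ is in a lower row. In both cases the rule puts $v$ in row $t$. Afterwards $f_t=f_{t+1}=v$ and the other $f_i$ are unchanged, so \eqref{eq:inv} still holds.

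\smallskip\noindent\emph{Planarity.}
Using the final coordinates, draw the edges in the order in which their second endpoints were placed. The path along $b$ has no crossings. By~\eqref{eq:inv}, just before $v$ is placed, $u$ and $w$ are at the growing ends of their rows. So each new edge either prolongs row $t$ from its previous end to $v$, or joins the growing ends of two consecutive rows. Neither kind of edge can meet anything drawn earlier, except at a shared endpoint.

\smallskip\noindent\emph{Width.}
The two sweeps start from the same order of the wires, and together they exchange every pair once. One sweep run backwards, followed by the other, is therefore a wiring diagram on $\ell-1$ wires. We have shown that row $t$ consists of $b_t$ and level $t$ of this diagram (which is empty for $t=\ell-1$). By~\eqref{eq:grow}, the row has at most $\kmax(\ell-1)+1\le\kmax(\ell)$ vertices. Since $\ell=\Theta(\sqrt n)$, this is $O(n^{2/3})$.
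\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.2mm,font=\small}]
\foreach \v/\ang in {s/90,A/162,B/234,C/306,D/18} \node (\v) at (\ang:1.8) {$\v$};
\foreach \v/\ang in {p/54,q/126,x/198,y/270,z/342} \node (\v) at (\ang:0.688) {$\v$};
\draw (s)--(q)--(x)--(B)--(y)--(z)--(D)--(p)--(q)--(A)--(x)--(y)--(C)--(z)--(p)--(s);
\begin{scope}[shift={(3,-2.35)}]
\foreach \v/\col/\row in {s/1/1,p/2/1,D/3/1,A/1/2,q/2/2,z/3/2,x/1/3,y/2/3,C/3/3,B/1/4}
  \node (\v) at (\col,\row) {$\v$};
\draw (B)--(y)--(z)--(D)--(p)--(q)--(A)--(x)--(y)--(C)--(z)--(p)--(s);
\draw[line width=1.6pt] (s)--(q)--(x)--(B);
\end{scope}
\end{tikzpicture}
\caption{The graph of five lines forming a pentagram, and its grid drawing. The heavy path is the line $b$.}
\label{fig:example}
\end{figure}

Figure~\ref{fig:example} shows an example. The search pins $s$, $A$ and $B$. Deleting $C,D,z,p,y$ exposes the line $s,q,x,B$. The placement rule then appends $p,y,z,D,C$ on the right, in rows $1,3,2,1,3$, and $A$ on the left, in row~$2$.

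\section{Conclusions}

We have obtained Eppstein's grid bound and running time from two elementary properties of arrangements: lines are unique shortest paths, and a sweep never gets stuck. Once one line is known, the order in which vertices acquire two placed neighbors carries all the information that a planar embedding would have supplied.

The width of our drawing is still governed by the largest level of a wiring diagram, so any better estimate for $\kmax$ will improve it. Our argument does not address the question, raised in~\cite{Epp}, of finding a different layout whose area avoids the complexity of levels altogether.

\end{document}
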